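\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
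\newcommand\cT{\mathcal{T}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bA{\mathbf{A}}
\newcommand\bB{\mathbf{B}}
\newcommand\bC{\mathbf{C}}
\newcommand\Cs{\mathrm{C}^*}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\On}{On}
\DeclareMathOperator{\Off}{Off}
\DeclareMathOperator{\Tree}{Tree}
\DeclareMathOperator{\Walk}{Walk}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\diag}{diag}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title{A Classification of Functorial Non-commutative Independences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We classify the notions of $N$-ary non-commutative independence that are functorial for state-preserving unital completely positive maps, subject to two axioms concerning subfamilies and constants.  No associativity, symmetry, or polynomial form of the moment rule is assumed.  For each $N$ there are only finitely many such independences, and they are given by \emph{switching systems}: a graph tells which algebras commute, and each algebra switches some of the others on and some of them off.  The list contains both the digraph and the bigraph mixtures of independences, as well as mixtures of neither type.

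For $N = 2$ we obtain exactly the tensor, free, Boolean, monotone, and anti-monotone products, so that Muraki's theorem holds with functoriality in place of associativity.  When the inclusions are unital, functoriality alone characterizes the graph products.  We also determine which of the tree independences of Jekel and Liu are functorial, which answers a question of theirs in the scalar-valued case.
\end{abstract}

\newpage

\tableofcontents

\newpage

\section{Introduction}

\subsection{Independences and Their Mixtures}

A notion of independence is a rule for joining $\Cs$-probability spaces $(\cA_1,\phi_1)$, \dots, $(\cA_N,\phi_N)$ into a single one.  A basic problem is to find all such rules.  By the work of Speicher \cite{Speicher1997}, Ben Ghorbal and Sch\"urmann \cite{BGS2002}, and Muraki \cite{Muraki2003,Muraki2013}, only five of them come from a natural \emph{associative binary} product, namely tensor, free, Boolean, monotone, and anti-monotone independence.

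Many useful rules do not arise this way.  Among them are the following mixtures of the five basic types:
\begin{itemize}
	\item \emph{graph products}, or $\varepsilon$-independence, which mix tensor and free independence \cite{Mlotkowski2004,SW2016,CF2017};
	\item the \emph{digraph independences} of Jekel and Liu \cite{JL2020,JOW2024}, which mix free, Boolean, and monotone independence and extend \cite{Wysoczanski2010,KW2013};
	\item \emph{BMT independence} \cite{AMV2025}, which mixes Boolean, monotone, and tensor independence;
	\item the \emph{bigraph independences} of Gilliers and Jekel \cite{GJ2026}, which extend the first and third items and allow all five types at once.
\end{itemize}
These constructions are not consistent with each other.  A digraph and a bigraph independence may prescribe the same relation for each pair of algebras and still have different joint moments \cite[Remark 3.24]{JOW2024}, \cite[Remark 1.6]{GJ2026}.  Moreover, the digraph independences are a small part of the family in \cite{JL2020}, which has a product for every rooted subtree $\cT$ of the $N$-regular tree.  As far as we know, there has been no analogue of Muraki's theorem that accounts for these mixtures, or even for the graph products alone.

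We will obtain such a theorem from a property that is familiar in operator algebras.  Free products and graph products of completely positive maps are again completely positive \cite{Boca1991,BD2001,CF2017,Atkinson2019}, and this is the source of the conditional expectations and approximation properties of these products.  Jekel and Liu asked whether the $\cT$-free products are functorial in the same sense \cite[\S 10.4]{JL2020}.  It turns out that this requirement is strong enough to take the place of associativity.

\subsection{The Classification}

By a \emph{probability space} we mean a unital $\Cs$-algebra with a state, and by a \emph{Markov map} a state-preserving unital completely positive map.  We write $[N] = \{1,\dots,N\}$ and denote tuples $(\cA_j,\phi_j)_{j \in [N]}$ of probability spaces by bold letters.

\begin{definition} \label{def:product}
An \emph{$N$-ary product} $\cF$ assigns to each tuple $\bA$ a probability space $(\cF(\bA),\phi)$ and $*$-homomorphisms $\lambda_j: \cA_j \to \cF(\bA)$, not necessarily unital, such that $\phi \circ \lambda_j = \phi_j$ and the images generate $\cF(\bA)$ as a unital $\Cs$-algebra.  For $I \subseteq [N]$, let $\cF_I(\bA)$ be the unital $\Cs$-subalgebra generated by $\lambda_j(\cA_j)$ for $j \in I$.  We consider three axioms.
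\begin{enumerate}
	\item[(F)] \emph{Functoriality:} Each tuple of Markov maps $\Phi_j: \cA_j \to \cB_j$ induces a Markov map $\cF(\Phi): \cF(\bA) \to \cF(\bB)$ with $\cF(\Phi) \circ \lambda_j = \lambda_j \circ \Phi_j$, and $\Phi \mapsto \cF(\Phi)$ respects identities and composition.
	\item[(H)] \emph{Heredity:} $\cF(\Phi)$ maps $\cF_I(\bA)$ into $\cF_I(\bB)$ for every $I$.
	\item[(C)] \emph{Constants:} In the GNS space $L^2(\cF(\bA))$, each subspace $L^2(\cF_I(\bA))$ is invariant under each $\lambda_k(1)$.
\end{enumerate}
Two products \emph{define the same independence} if they have the same joint moments $\phi(\lambda_{j_1}(a_1) \dots \lambda_{j_n}(a_n))$.
\end{definition}

Axiom (H) says that functoriality passes to subfamilies.  Axiom (C) says that adjoining a constant random variable produces no new vectors.  In Muraki's setting, it corresponds to the fact that $\phi(\lambda_1(a) \lambda_2(1) \lambda_1(a'))$ is either $\phi_1(aa')$ or $\phi_1(a) \phi_1(a')$.

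\begin{definition} \label{def:system}
A \emph{switching system} $\Sigma$ on $[N]$ consists of a simple undirected graph $\Gamma$ on $[N]$, with adjacency written $i \sim j$, and disjoint subsets $\On(j)$, $\Off(j)$ of $[N] \setminus \{j\}$ for each $j$, such that
\begin{equation} \label{eq:compatible}
i \sim j \quad \implies \quad i \notin \On(j) \cup \Off(j) \text{ and } \On(i) \cap \Off(j) = \varnothing.
\end{equation}
\end{definition}

Think of building a word one letter at a time.  At first every letter is switched on.  Only a letter that is switched on may be used, and using $j$ switches on the letters of $\On(j)$ and switches off those of $\Off(j)$.  The words that can be built in this way, taken modulo the commutations in $\Gamma$, index the summands of a Hilbert space on which the algebras act.  This yields a product $\cF_\Sigma$ (Construction \ref{const:product}).  We call $\Sigma$ \emph{minimal} if no instruction to switch a letter on is redundant (Definition \ref{def:admissible}).

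\begin{theorem} \label{thm:main}
For every switching system $\Sigma$, the product $\cF_\Sigma$ satisfies \emph{(F)}, \emph{(H)}, and \emph{(C)}.  Conversely, every $N$-ary product satisfying these axioms defines the same independence as $\cF_\Sigma$ for exactly one minimal switching system $\Sigma$.  In particular, there are only finitely many such independences for each $N$.
\end{theorem}

The digraph and bigraph independences are the two extreme cases of this list.  In the former, each letter resets all the other switches, and in the latter, no letter is ever switched back on (\S \ref{subsec:examples}).  This explains why they disagree.

In two important cases some of the axioms are automatic (see \S \ref{subsec:cases}).

\begin{corollary} \label{cor:five}
The independences defined by binary products satisfying \emph{(F)} and \emph{(C)} are exactly tensor, free, Boolean, monotone, and anti-monotone independence.
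\end{corollary}

\begin{corollary} \label{cor:graph}
The independences defined by $N$-ary products that satisfy \emph{(F)} and have unital inclusions $\lambda_j$ are exactly those of the graph products.
\end{corollary}

For trees, we can decide functoriality without assuming (H).  The $\cT$-free independence is functorial if and only if the set of letters that can act at a vertex determines the corresponding sets one step further on (Theorem \ref{thm:trees}).  For each $N$, only finitely many trees have this property.

\subsection{Scope and Approach}

We work with a single scalar-valued state, and we classify joint moments rather than $\Cs$-completions.  Unlike \cite{JL2020}, we do not ask GNS representations to be faithful.  This is unavoidable, since otherwise even the Boolean product would violate (F): the projections $\lambda_1(1)$ and $\lambda_2(1)$ would be equal when $\cA_1 = \cA_2 = \C$, but not for larger algebras.

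The main idea of the classification is to adjoin to $\cA_j$ a classically independent Bernoulli variable $u$, conjugate by $\lambda_j(u)$, and then use (F) to integrate $u$ out.  The result lies in the original algebra.  By (H), the effect of $\cA_j$ on $\cA_k$ can then be read off from an algebra that involves only these two indices.  Furthermore, the product of two independent Bernoulli variables is again Bernoulli, and this forces the relevant coefficients to equal their own squares.  Equations of this kind also drive the proofs in \cite{Speicher1997,Muraki2003}, where they come from associativity; compare also the obstruction to $q$-deformed convolution in \cite{vLM1996}.  Our construction of $\cF_\Sigma$ combines the Hilbert spaces of \cite{Mlotkowski2004,CF2017} and \cite{JL2020}, as was done for bigraphs in \cite{GJ2026}.  The proof of (F) uses Stinespring dilations as in \cite{BD2001,CF2017}, with a new step to handle the projections $\lambda_k(1)$.

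\subsection{Overview}

In \S \ref{sec:preliminaries}, we recall facts about completely positive maps and graph product Hilbert spaces.  In \S \ref{sec:products}, we construct $\cF_\Sigma$ and give examples, and in \S \ref{sec:functoriality} we verify the axioms for it.  The converse is proved in \S \ref{sec:classification}.  In \S \ref{sec:consequences}, we deduce the two corollaries and treat the $\cT$-free products.  Finally, \S \ref{sec:conclusion} shows that the axioms (H) and (C) cannot be omitted and mentions some further questions.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Probability Spaces and Markov Maps}

Inner products are linear in the second argument.  A multiplicative Markov map will be called a \emph{morphism}.  A \emph{Bernoulli variable} is a self-adjoint unitary of expectation zero.  A \emph{pointed representation} of $(\cA,\phi)$ is a unital representation $\pi: \cA \to \cL(\cH)$ with a unit vector $\xi$ such that $\phi = \ip{\xi,\pi(\cdot)\xi}$.

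We use two standard facts about a unital completely positive map $\Phi: \cA \to \cB$ (see \cite[Ch.\ 3--4]{Paulsen2002}).  First, the elements $x$ with $\Phi(x^*x) = \Phi(x)^*\Phi(x)$ and $\Phi(xx^*) = \Phi(x)\Phi(x)^*$ form a $\Cs$-subalgebra, the \emph{multiplicative domain}.  We have $\Phi(xyx') = \Phi(x)\Phi(y)\Phi(x')$ whenever $x$ and $x'$ belong to it.  Second, by Stinespring's theorem, for each unital representation $\rho$ of $\cB$ on $\cK$, there is a unital representation $\pi$ of $\cA$ on some $\cH \supseteq \cK$ whose compression to $\cK$ is $\rho \circ \Phi$.

\subsection{Words and Graph Product Hilbert Spaces} \label{subsec:words}

Fix a graph $\Gamma$ on $[N]$.  Strings on the alphabet $[N]$ are written $s = j_m \dots j_1$, and new letters are added on the left.  Two strings are \emph{equivalent} if they are related by a sequence of swaps of neighboring letters $i \sim j$.  A string is \emph{reduced} if no equivalent string has two equal neighboring letters, and a \emph{word} is an equivalence class of reduced strings.  A word or reduced string \emph{begins with $j$} if some representative has leftmost letter $j$.

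The words are the elements of the right-angled Coxeter group of $\Gamma$, and the following facts are standard (see \cite[\S 1]{CF2017} and \cite[\S 2.4]{BB2005}).
\begin{enumerate}
	\item[(W1)] If $w$ does not begin with $j$, then $jw$ is a word, and each word beginning with $j$ arises from a unique such $w$.  For $k \neq j$, the word $jw$ begins with $k$ if and only if $k \sim j$ and $w$ begins with $k$.
	\item[(W2)] Fix $j$.  Concatenation $(w',w'') \mapsto w'w''$ is a bijection onto the set of all words from the set of pairs where $w'$ contains no $j$ and $w''$ begins with no letter other than $j$.  The word $w'w''$ begins with $j$ if and only if $w''$ is nonempty and all letters of $w'$ are adjacent to $j$.
\end{enumerate}

Given Hilbert spaces with unit vectors $(\cH_j,\xi_j)$, let $P_j$ be the projection onto $\C\xi_j$, let $Q_j = 1 - P_j$, and let $\cH_j^\circ = Q_j \cH_j$.  For a word $w = j_m \dots j_1$, set $\cH_w^\circ = \cH_{j_m}^\circ \otimes \dots \otimes \cH_{j_1}^\circ$, where equivalent strings are identified by swapping tensor factors, and set $\cH_\emptyset^\circ = \C \xi$.  The \emph{graph product Hilbert space} is $\cH = \bigoplus_w \cH_w^\circ$.  By (W1), it is the direct sum of the spaces
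\[
\cH_w^\circ \oplus \cH_{jw}^\circ \cong \cH_j \otimes \cH_w^\circ
\]
over the words $w$ that do not begin with $j$.  For $x \in \cL(\cH_j)$, let $\Lambda_j(x)$ act by $x \otimes \id$ on each of them.  The ranges of $\Lambda_i$ and $\Lambda_j$ commute when $i \sim j$ \cite[\S 2.1]{CF2017}.

\section{Switching Products} \label{sec:products}

\subsection{Definitions}

Let $\Sigma$ be a switching system.  For $S \subseteq [N]$ and a string $s = j_m \dots j_1$, define
\[
\theta_j(S) = (S \setminus \Off(j)) \cup \On(j), \qquad \theta_s = \theta_{j_m} \circ \dots \circ \theta_{j_1}, \qquad S(s) = \theta_s([N]).
\]

\begin{definition} \label{def:admissible}
The string $s$ is \emph{admissible} if $j_t \in S(j_{t-1} \dots j_1)$ for $t = 1, \dots, m$.  The system $\Sigma$ is \emph{minimal} if whenever $k \in \On(j)$, there is an admissible $s$ with $j \in S(s)$ and $k \notin S(s)$.
\end{definition}

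Each $\theta_j$ is idempotent and does not affect the membership of $j$.  If $i \sim j$, then by \eqref{eq:compatible} the maps $\theta_i$ and $\theta_j$ commute and $\theta_j$ does not affect the membership of $i$.  Hence $\theta_w$, $S(w)$, and admissibility make sense for words.  Any system can be made minimal by deleting the redundant elements of the sets $\On(j)$.  This changes neither the admissible strings nor their sets $S(s)$.

\begin{construction} \label{const:product}
An \emph{initial set} is a set $R$ of the form $S(s)$ for some string $s$.  Given $R$ and $(\cH_j,\xi_j)$, let $e_j$ be the projection of the graph product Hilbert space onto the sum of the $\cH_w^\circ$ with $j \in \theta_w(R)$.  It commutes with the range of $\Lambda_j$, so
\[
\lambda_j(x) = \Lambda_j(x) e_j
\]
is a $*$-homomorphism.  We write $q_j = \lambda_j(Q_j)$.  This is the projection onto the sum of the $\cH_w^\circ$ such that $w$ begins with $j$ and $j \in \theta_w(R)$.

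For a tuple $\bA$, let $\cP(\bA)$ be the universal unital $*$-algebra generated by (not necessarily unital) $*$-homomorphisms $\lambda_j$ of the algebras $\cA_j$.  Here too we write $e_j = \lambda_j(1)$.  A \emph{model} of $\bA$ consists of an initial set and pointed representations $(\pi_j,\cH_j,\xi_j)$.  It gives a representation $\pi$ of $\cP(\bA)$ on $\cH$ with $\pi(\lambda_j(a)) = \lambda_j(\pi_j(a))$.  We define $\cF_\Sigma(\bA)$ as the separation-completion of $\cP(\bA)$ for the seminorm $\sup \norm{\pi(x)}$, taken over all models.

The state is $\phi(x) = \ip{\xi,\pi(x)\xi}$ for any model with $R = [N]$.  It does not depend on the model, because replacing each $\cH_j$ by the cyclic subspace of $\xi_j$ gives an invariant subspace of $\cH$ containing $\xi$.
\end{construction}

When $R = [N]$, the sum of the $\cH_w^\circ$ over admissible words is invariant, so only these words contribute to the joint moments.  The other initial sets are included for the induction in \S \ref{sec:functoriality}.  The next statements follow directly from the definition and \eqref{eq:compatible}.

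\begin{observation} \label{obs:relations}
For every initial set, the range of $\lambda_j$ commutes with the range of $\lambda_i$ if $i \sim j$, and with $e_k$ if $k \notin \On(j) \cup \Off(j)$.  Moreover, $e_k q_j = q_j$ if $k \in \On(j)$, and $e_k q_j = 0$ if $k \in \Off(j)$.
\end{observation}

\subsection{Examples} \label{subsec:examples}

\begin{example}
If all the sets $\On(j)$ and $\Off(j)$ are empty, then $[N]$ is the only initial set and each $\lambda_j$ is unital.  We obtain the graph product over $\Gamma$.
\end{example}

\begin{example}
Let $G$ be a simple digraph on $[N]$.  Let $\Gamma$ have no edges, let $\On(j)$ be the set of out-neighbors of $j$, and let $\Off(j)$ consist of the remaining $k \neq j$.  The admissible words form the tree $\Walk(G)$, so we obtain the digraph independence of \cite[\S 3.2]{JL2020}.
\end{example}

\begin{example}
If all the sets $\On(j)$ are empty, then a word is admissible when no letter of $\Off(j)$ occurs anywhere to the left of a $j$.  These are the bigraph independences of \cite{GJ2026}.
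\end{example}

\begin{example}
Let $N = 3$, let $\Gamma$ have no edges, and let $\Off(1) = \{3\}$, $\Off(2) = \{1\}$, and $\On(3) = \{1\}$, with the other sets empty.  The strings $21$ and $32$ are admissible but $321$ is not, so this is not a digraph independence.  The string $132$ is admissible but $12$ is not, so it is not a bigraph independence either.
\end{example}

\begin{example}
Let $G$ be a digraph, and let $\Gamma$ be any graph whose edges are bidirectional edges of $G$.  Let $\Off(j)$ consist of the $k \neq j$ that are not out-neighbors of $j$.  Let $\On(j)$ consist of the out-neighbors $k$ of $j$ such that $k \not\sim j$ and $k \notin \Off(i)$ for all $i \sim j$.  This system allows any of the five relations for each pair, and it reduces to digraph independence when $\Gamma$ has no edges.  Such an extension was asked for in \cite[\S 1.3]{JOW2024}.
\end{example}

\section{Functoriality of Switching Products} \label{sec:functoriality}

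Let $\Phi: \bA \to \bB$ be a tuple of Markov maps.  A \emph{dilation} of $\Phi$ consists of a model $\pi$ of $\bA$ on spaces $(\cH_j,\xi_j)$ and a model $\rho$ of $\bB$ on subspaces $(\cK_j,\xi_j)$, with the same initial set, such that the compression of $\pi_j(a)$ to $\cK_j$ is $\rho_j(\Phi_j(a))$.  We denote by $V: \cK \to \cH$ the inclusion of the graph product Hilbert spaces.

Compression by $V$ is obviously completely positive.  The issue is whether it lands in the algebra generated by $\bB$.  For $J \subseteq I \subseteq [N]$, let $\cP_{I,J}(\bA)$ be the unital subalgebra of $\cP(\bA)$ generated by $\lambda_j(\cA_j)$ for $j \in J$ and $e_k$ for $k \in I$.

\begin{lemma} \label{lem:compression}
For each $x \in \cP_{I,J}(\bA)$, there exists $x' \in \cP_{I,J}(\bB)$ such that $V^*\pi(x)V = \rho(x')$ for every dilation of $\Phi$.
\end{lemma}

\begin{proof}
We use induction on $|J|$, for all tuples and Markov maps at once.  By compressing one coordinate at a time, we may assume that $\Phi_i = \id$ and $\cK_i = \cH_i$ for all $i$ other than some $j$.  Then $V$ intertwines the operators $\lambda_i(a)$ for $i \neq j$ and all the $e_k$.  If $j \notin J$, we can take $x' = x$, and this covers the base case.  Suppose that $j \in J$, and let $\cY = \cP_{I,J \setminus \{j\}}(\bA)$.  Elements of $\cY$ involve $\cA_j$ only through $e_j$, so they also make sense when $\cA_j$ is replaced by $\cB_j$ or by $\C$.

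\emph{Step 1: For each $y \in \cY$, there is $y^\flat \in \cY$ such that in every model, $\pi(y^\flat)$ commutes with the range of $\lambda_j$ and $q_j \pi(y - y^\flat) q_j = 0$.}

Let $\bA'$ be the tuple with $\cA_j$ replaced by $\C$.  Apply the induction hypothesis to $y \in \cP_{I,J\setminus\{j\}}(\bA')$ and the Markov maps which are $\id$ for $i \sim j$ and $\phi_i: \cA_i' \to \C$ for the other $i$.  This gives a polynomial $y_1$ in the elements of $\lambda_i(\cA_i)$, where $i \in J$ and $i \sim j$, and the $e_k$, where $k \in I$.

Fix a model $\pi$ with initial set $R$.  By (W2), we have $\cH = \bigoplus_{w''} \cH' \otimes \cH_{w''}^\circ$, where $\cH'$ is the sum over words containing no $j$.  On the summand indexed by $w''$, we have $\pi(y) = \pi'(y) \otimes \id$, where $\pi'$ is the model of $\bA'$ on $\cH'$ with initial set $\theta_{w''}(R)$.  On this summand, $q_j$ is either zero or the projection onto the words $w'$ whose letters are all adjacent to $j$.  The latter subspace of $\cH'$ is the smaller space of a dilation of the Markov maps just chosen.  Therefore,
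\[
q_j \pi(y) q_j = \pi(y_1) q_j.
\]
Let $y^\flat$ be obtained from $y_1$ by substituting $1$ for $e_k$ when $k \in \On(j)$, and $0$ for $e_k$ when $k \in \Off(j)$.  All generators occurring in $y_1$ commute with $q_j$.  So Observation \ref{obs:relations} shows that $\pi(y^\flat) q_j = \pi(y_1) q_j$ and that $\pi(y^\flat)$ commutes with the range of $\lambda_j$.

\emph{Step 2: Reduction to alternating products.}  Call $y \in \cY$ \emph{null} if $q_j \pi(y) q_j = 0$ in every model.  We claim that $x$ agrees in every model with a fixed linear combination of products
\begin{equation} \label{eq:alternating}
y_0 \lambda_j(a_1) y_1 \dots \lambda_j(a_n) y_n, \qquad n \geq 0,
\end{equation}
where $y_t \in \cY$, each $a_t \in \cA_j$ has expectation zero, and $y_1$, \dots, $y_{n-1}$ are null.  Start from such a product without the last two conditions, and use induction on $n$.  Write $a_t = (a_t - \phi_j(a_t)) + \phi_j(a_t)$, and for $0 < t < n$ write $y_t = (y_t - y_t^\flat) + y_t^\flat$.  Since $e_j \in \cY$, and since $\lambda_j(a) y_t^\flat \lambda_j(a') = \lambda_j(aa') y_t^\flat$ in every model, each resulting term either has the form \eqref{eq:alternating} or has fewer letters from $\cA_j$.

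\emph{Step 3: For $x$ as in \eqref{eq:alternating}, we obtain $x'$ by replacing each $a_t$ with $\Phi_j(a_t)$.}

The subspace $\cN = \cH \ominus \cK$ is spanned by the tensors that have some factor in $\cH_j \ominus \cK_j$.  It is invariant under $\pi(\cY)$ and $q_j$.  For $a \in \cA_j$, the error term
\[
\pi(\lambda_j(a)) V - V \rho(\lambda_j(\Phi_j(a)))
\]
has range in $q_j \cN$.  A null element maps $q_j \cN$ into $(1 - q_j)\cN$.  If $\phi_j(a) = 0$, then on $(1 - q_j)\cN$ the operator $\pi(\lambda_j(a))$ can only add a new factor $\pi_j(a)\xi_j \in \cH_j^\circ$, so it maps this space into $q_j \cN$.  Now move $V$ from right to left through $\pi(x)$.  Each error term remains in $\cN$ when the factors to its left are applied, and so it is annihilated by $V^*$.
\end{proof}

\begin{proposition} \label{prop:existence}
The product $\cF_\Sigma$ satisfies \emph{(F)}, \emph{(H)}, and \emph{(C)}.
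\end{proposition}

\begin{proof}
By Stinespring's theorem, every model $\rho$ of $\bB$ is part of a dilation of $\Phi$.  Hence, in Lemma \ref{lem:compression}, the class of $x'$ in $\cF_\Sigma(\bB)$ is determined by $x$, and $\norm{x'} \leq \norm{x}$.  The map $x \mapsto x'$ extends to a map $\cF_\Sigma(\Phi)$ satisfying $\rho \circ \cF_\Sigma(\Phi) = V^*\pi(\cdot)V$.  Since the models $\rho$ separate the points of $\cF_\Sigma(\bB)$, this map is unital and completely positive, and it sends $\lambda_j(a)$ to $\lambda_j(\Phi_j(a))$.  It preserves the state because $V\xi = \xi$.  Dilations can be composed, so (F) holds.  Taking $J = I$ in the lemma gives (H).

For (C), use the GNS representations and $R = [N]$.  The sum of the $\cH_w^\circ$ over the admissible words with letters in $I$ is invariant under $\cF_{\Sigma,I}(\bA)$.  It has $\xi$ as a cyclic vector, since for such a word and centered $a_t \in \cA_{j_t}$,
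\[
\pi(\lambda_{j_m}(a_m) \dots \lambda_{j_1}(a_1)) \xi = \pi_{j_m}(a_m) \xi_{j_m} \otimes \dots \otimes \pi_{j_1}(a_1) \xi_{j_1}.
\]
So this sum is $L^2(\cF_{\Sigma,I}(\bA))$, and it is invariant under each $e_k$.
\end{proof}

\section{Recovering the Switching System} \label{sec:classification}

In this section we prove the converse part of Theorem \ref{thm:main}.  Let $\cF$ be a product.  We write $e_j = \lambda_j(1)$, let $\xi$ be the GNS vector, and set $\cD = \cF(\C,\dots,\C)$.  Note that $e_j \xi = \xi$ because $\phi(e_j) = 1$.  We will recover the switches in \S \ref{subsec:switches} and the graph in \S \ref{subsec:graph}, and then identify the moments in \S \ref{subsec:moments}.

\subsection{Integrating Out New Variables} \label{subsec:new}

In this subsection we assume only (F), unless (H) is mentioned.

\begin{lemma} \label{lem:natural}
If $\alpha$ is a tuple of morphisms, then $\cF(\alpha)$ is a $*$-homomorphism.  Consequently, a joint moment $\phi(\lambda_{j_1}(a_1) \dots \lambda_{j_n}(a_n))$ depends only on the joint $*$-distributions of the families $(a_t: j_t = j)$.
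\end{lemma}

\begin{proof}
Each $\lambda_j(\cA_j)$ lies in the multiplicative domain of $\cF(\alpha)$, which proves the first claim.  So the moment is unchanged if we pass to the unital $\Cs$-algebras generated by the given families, and then to their images in the GNS representations.  These images are determined by the $*$-distributions.
\end{proof}

We refer to this lemma as \emph{naturality}, and we usually omit $\cF(\alpha)$ from the notation.

A tuple $\bA$ can be enlarged to $\bA \otimes \bB = (\cA_j \otimes_{\min} \cB_j, \phi_j \otimes \psi_j)_j$.  In this situation, we call the variables from $\bB$ \emph{new}, and we call the variables from $\bA$ and the vectors in $\cF(\bA)\xi$ \emph{old}.  By naturality, this language can be used for any tensor independent subalgebras of larger algebras.  Let $E = \cF(\id \otimes \psi): \cF(\bA \otimes \bB) \to \cF(\bA)$.  Since $\cF(\bA)$ is in the multiplicative domain of $E$, we have
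\begin{equation} \label{eq:expectation}
\ip{v, y v'} = \ip{v, E(y) v'} \quad \text{for old } v, v' \text{ and } y \in \cF(\bA \otimes \bB).
\end{equation}

\begin{lemma} \label{lem:restart}
Assume \emph{(H)}.  Let $v$ be an old unit vector fixed by $e_i$ and $e_k$.  Then $\ip{v,yv} = \phi(y)$ for every $y \in \cF_{\{i,k\}}(\bB)$.  In particular, $y\xi = 0$ implies $yv = 0$.
\end{lemma}

\begin{proof}
The composite $\bB \to \bA \otimes \bB \to \bA$ factors through $(\C,\dots,\C)$.  So (F) and (H) give $E(y) \in \Cs(1,e_i,e_k)$.  The vectors $v$ and $\xi$ define the same character of this algebra.  Now use \eqref{eq:expectation}, and apply the result to $y^*y$ for the last claim.
\end{proof}

\begin{definition}
Let $\bC$ be a tuple with $\cC_j = \C$.  Let $\bC[u]$ be obtained by replacing $\cC_j$ with $\Cs(u)$, where $u$ is Bernoulli.  Let $\Psi: \bC[u] \to \bC$ be the state in coordinate $j$ and the identity elsewhere.  We define a positive map $T_j: \cF(\bC) \to \cF(\bC)$ by
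\[
T_j(y) = \cF(\Psi)\bigl(\lambda_j(u) y \lambda_j(u)\bigr).
\]
\end{definition}

\begin{lemma} \label{lem:T}
Let $\alpha: \bC \to \bA$ be a tuple of morphisms, where $\cC_j = \C$.  If $u$ is a new Bernoulli variable in coordinate $j$, then
\begin{equation} \label{eq:T}
\ip{\lambda_j(u) v, y \lambda_j(u) v'} = \ip{v, T_j(y) v'} \quad \text{for old } v, v' \text{ and } y \in \cF(\bC).
\end{equation}
If also $\cA_j = \C$, then $T_j \circ \cF(\alpha) = \cF(\alpha) \circ T_j$.  Under \emph{(H)}, the map $T_j$ preserves $\cF_I(\bC)$ whenever $j \in I$.
\end{lemma}

\begin{proof}
Let $\bB$ be the tuple with $\Cs(u)$ in coordinate $j$ and $\C$ elsewhere.  The composites $\bC[u] \to \bA \otimes \bB \to \bA$ and $\bC[u] \to \bC \to \bA$ are equal.  By (F),
\[
E\bigl(\lambda_j(u) \cF(\alpha)(y) \lambda_j(u)\bigr) = \cF(\alpha)(T_j(y)).
\]
This gives the second claim, and with \eqref{eq:expectation} it gives the first.  The third is immediate.
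\end{proof}

We will test the product on the following vectors.  Let $H = \bigotimes_{n \geq 1} (\C^2,\delta_0)$, with unit vector $\xi_0 = \delta_0 \otimes \delta_0 \otimes \cdots$, and give $\cL(H)$ the vector state of $\xi_0$.  Let $u_n$ exchange $\delta_0$ and $\delta_1$ in the $n$th factor.  For the tuple $(\cL(H),\dots,\cL(H))$ and any string $s = j_m \dots j_1$, define
\begin{equation} \label{eq:test}
v_s = \lambda_{j_m}(u_m) \dots \lambda_{j_1}(u_1) \xi.
\end{equation}
Thus, $v_{js} = \lambda_j(u_{m+1}) v_s$, where $v_s$ can be regarded as old and $u_{m+1}$ as new.  Note that $\norm{v_{js}} = \norm{e_j v_s}$ and $e_j v_{js} = v_{js}$.

\subsection{The Switches} \label{subsec:switches}

For the rest of \S \ref{sec:classification}, we assume all three axioms.  We prove by induction on $N$ that $\cF$ has the moments of some $\cF_\Sigma$, the case $N = 1$ being trivial.  For $I \subsetneq [N]$, the algebras $\cF_I(\bA)$ with $\cA_k = \C$ for $k \notin I$ form a product satisfying the axioms.  So we may assume that this smaller product is given by a switching system on $I$.

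Let $j \neq k$ and $\epsilon \in \{0,1\}$.  Suppose that some $v_s \neq 0$ satisfies $e_j v_s = v_s$ and $e_k v_s = \epsilon v_s$.  Then $\cD$ contains the algebra $\Cs(1,e_j,e_k)$, which has a character with $e_j \mapsto 1$ and $e_k \mapsto \epsilon$.  We define $\tau_{jk}(\epsilon) \in [0,1]$ as its value on $T_j(e_k)$.  By \eqref{eq:T},
\begin{equation} \label{eq:transition}
\norm{e_k v_{js}}^2 = \tau_{jk}(\epsilon) \norm{v_s}^2 \quad \text{for every such } s.
\end{equation}
The empty string shows that $\tau_{jk}(1)$ is always defined.

\begin{lemma} \label{lem:monotone}
We have $\tau_{jk}(1) \in \{0,1\}$.  If $\tau_{jk}(1) = 0$, then $\tau_{jk}(0)$ is defined and equals $0$.  Hence $\tau_{jk}(0) \leq \tau_{jk}(1)$ whenever $\tau_{jk}(0)$ is defined.
\end{lemma}

\begin{proof}
For $\cA_j = \Cs(u)$, the space $L^2(\cF_{\{j\}}(\bA))$ has the orthonormal basis $\xi$, $\lambda_j(u)\xi$.  The projection $e_k$ fixes $\xi$ and preserves this space by (C), so $\lambda_j(u)\xi$ is an eigenvector.  If the eigenvalue is $0$, then $v_j$ shows that $\tau_{jk}(0)$ is defined.  In this case $\tau_{jk}(0) = \norm{e_k \lambda_j(u_2u_1)\xi}^2 = 0$ by naturality, since $u_2u_1$ is Bernoulli.
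\end{proof}

It is less obvious that $\tau_{jk}(0)$ is $0$ or $1$, since a long string may be needed to reach a vector where $j$ is on and $k$ is off.

\begin{lemma} \label{lem:deterministic}
Each $v_s$ is either zero or a unit vector which is an eigenvector of every $e_k$.
\end{lemma}

\begin{proof}
Suppose that $s = j_n \dots j_1$ is a shortest counterexample.  For a shorter string $s'$ with $v_{s'} \neq 0$, let $X(s') = \{l: e_l v_{s'} = v_{s'}\}$.  Then $v_{js'}$ is a unit vector if $j \in X(s')$ and is zero otherwise.  So $v_s$ is a unit vector that fails to be an eigenvector of some $e_k$, where $k \neq j_n$.  Fix this $k$, and call a string \emph{bad} if its vector is nonzero and is not an eigenvector of $e_k$.

Write $X_r = X(j_r \dots j_1)$ for $r < n$.  By \eqref{eq:transition} and Lemma \ref{lem:monotone}, we have $k \notin X_{n-1}$, $0 < \tau_{j_nk}(0) < 1$, and $\tau_{j_nk}(1) = 1$.  Therefore, $j_n s'$ is bad whenever $s'$ has length less than $n$, $v_{s'} \neq 0$, $j_n \in X(s')$, and $k \notin X(s')$.  We say that a letter $l \neq k$ \emph{switches off} $k$ if $\tau_{lk}(1) = 0$.

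\emph{Step 1: The letter $j_1$ switches off $k$, no other $j_r$ does, and $k \notin X_r$ for $1 \leq r < n$.}

Since $k \in X_0$, some letter of $s$ switches off $k$.  Let $r$ be the largest index of such a letter, so that $r < n$.  For $r \leq m < n$, compare the strings $j_m \dots j_r$ and $j_m \dots j_1$.  By Lemma \ref{lem:monotone} and induction on $m$, the first has a nonzero vector and $X(j_m \dots j_r) \supseteq X_m$.  Moreover, $k$ belongs to neither set for $m = r$, and hence to both or neither for $m > r$.  Thus, $j_n \dots j_r$ is bad, which forces $r = 1$.  The letters after $j_1$ cannot remove $k$, and $k \notin X_{n-1}$, so the last assertion follows.  In particular, $k$ is not a letter of $s$, and $\tau_{j_mk}(0) = 0$ for $2 \leq m < n$.

\emph{Step 2: If $r \geq 1$ and $r + 2 \leq t \leq n$, then $j_t \notin X_r$.}

We use downward induction on $t$.  For $m > t$, we know that $j_m \in X_{m-1} \setminus X_{m-2}$.  Hence $j_m \neq j_{m-1}$ and $\tau_{j_{m-1}j_m}(0) = \tau_{j_{m-1}j_m}(1) = 1$, which means that $j_m$ can always be applied directly after $j_{m-1}$.  If we had $j_t \in X_r$, then the shorter string $j_n \dots j_t j_r \dots j_1$ would have a nonzero vector.  By Step 1, the letter $k$ would stay off until $j_n$ is applied, so this string would be bad.  That contradicts the choice of $s$.

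\emph{Step 3: Conclusion.}  By Step 1, $j_1$ differs from the other letters.  Since $j_{r+1} \in X_r$, Step 2 shows that the remaining letters are distinct as well.  Furthermore, no other permutation of $s$ is bad.  Indeed, Step 1 applies to any bad permutation, so its rightmost letter is $j_1$, and then Step 2 forces the order of the rest.

Let $I = \{j_1,\dots,j_n\}$, which does not contain $k$.  Because the letters are distinct, naturality allows us to compute the vectors $v_{s'}$ for permutations $s'$ of $s$ in a smaller tuple.  We take $\cA_l = M_2(\C)$ with the state of $\delta_0$ for $l \in I$, take $\cA_l = \C$ otherwise, and replace each $u_r$ by the flip of $\C^2$.  Conjugation by $\diag(1,z_l)$ with $|z_l| = 1$ gives a unitary action of the torus $\mathbb{T}^I$ on $L^2(\cF(\bA))$, which commutes with $e_k$.

By the induction hypothesis on $N$, the space $L^2(\cF_I(\bA))$ has an orthonormal basis indexed by the admissible words of a switching system on $I$.  Each basis vector is obtained from $\xi$ by applying operators $\lambda_l(\delta_1\delta_0^*)$, so it is a weight vector whose weight counts the letters of its word.  The basis vectors of weight $(1,\dots,1)$ are the nonzero $v_{s'}$, where $s'$ is a permutation of $s$.  By (C), their span is invariant under $e_k$.  All of them other than $v_s$ are eigenvectors of the self-adjoint operator $e_k$.  Hence $v_s$ is an eigenvector too, which is a contradiction.
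\end{proof}

It follows that every $\tau_{jk}(\epsilon)$ that is defined equals $0$ or $1$.  We set
\begin{equation} \label{eq:switches}
\Off(j) = \{k: \tau_{jk}(1) = 0\}, \qquad \On(j) = \{k: \tau_{jk}(0) \text{ is defined and equals } 1\}.
\end{equation}
These sets are disjoint by Lemma \ref{lem:monotone}.  Define $S(s)$ and admissibility of strings from them as in \S \ref{sec:products}.  Then \eqref{eq:transition} gives the following by induction on the length of $s$.

\begin{corollary} \label{cor:pattern}
If $s$ is admissible, then $v_s$ is a unit vector, and $e_k v_s$ equals $v_s$ for $k \in S(s)$ and $0$ for $k \notin S(s)$.  If $s$ is not admissible, then $v_s = 0$.
\end{corollary}

\subsection{The Commutation Graph} \label{subsec:graph}

Let $i \neq k$.  In this subsection we write $a = \lambda_i(u)$ and $b = \lambda_k(w)$, where $u$ and $w$ are Bernoulli variables.  By naturality, the number
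\[
\gamma_{ik} = \phi(abab) = \ip{ba\xi, ab\xi}
\]
does not depend on the choice of $u$ and $w$.  Note that $\gamma_{ki} = \overline{\gamma_{ik}}$.

\begin{lemma} \label{lem:sigma}
Suppose that $i \notin \Off(k)$.  Let $\bC$ be the tuple with $\cL(H)$ in coordinate $k$ and $\C$ elsewhere.  Then $\cF_{\{i,k\}}(\bC)$ has a pointed representation $\sigma$ on $(H,\xi_0)$ with $\sigma(e_i) = 1$ and $\sigma(\lambda_k(x)) = x$.  For every Bernoulli variable $w \in \cL(H)$, we have
\[
\sigma(T_i(\lambda_k(w))) = \gamma_{ik} w.
\]
\end{lemma}

\begin{proof}
Identify $L^2(\cF_{\{k\}}(\bC))$ with $H$.  Every unit vector orthogonal to $\xi_0$ has the form $w\xi_0$ with $w$ Bernoulli, and $\norm{e_i \lambda_k(w) \xi}^2 = \tau_{ki}(1) = 1$.  So $e_i$ is the identity on this subspace, and restriction to it gives $\sigma$.

By Lemma \ref{lem:T}, applied with $\Cs(w)$ in coordinate $k$, we have $T_i(b) \in \Cs(1,e_i,b)$.  Hence $\sigma(T_i(b))$ is a linear combination of $1$ and $w$.  The coefficient of $1$ is $\phi(T_i(b)) = \phi(aba)$, which vanishes because $-w$ has the same distribution as $w$.  The coefficient of $w$ is $\ip{\xi,T_i(b)b\xi} = \phi(abab)$ by \eqref{eq:T}.
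\end{proof}

\begin{lemma} \label{lem:zeroone}
We have $\gamma_{ik} = \gamma_{ki} \in \{0,1\}$.  If $\gamma_{ik} = 1$, then $k \notin \Off(i)$ and $i \notin \Off(k)$.
\end{lemma}

\begin{proof}
If $k \in \Off(i)$ then $ba\xi = 0$, and if $i \in \Off(k)$ then $ab\xi = 0$.  In either case $\gamma_{ik} = 0$.  Suppose that neither holds.  By Lemma \ref{lem:sigma}, the number $\gamma = \gamma_{ik}$ is real and $(T_i(b) - \gamma b)\xi = 0$.  The unit vector $a\xi$ is fixed by $e_i$ and $e_k$.  Regarding $u$ as old and $w$ as new, Lemma \ref{lem:restart} gives $T_i(b) a\xi = \gamma ba\xi$.

Now regard both $u$ and $w$ as old.  Let $u'$ be a new Bernoulli variable in coordinate $i$, and let $a' = \lambda_i(u')$.  Since $uu'$ is Bernoulli, \eqref{eq:T} yields
\[
\gamma = \phi(aa'ba'ab) = \ip{a\xi, T_i(b) ab\xi} = \gamma \ip{ba\xi,ab\xi} = \gamma^2. \qedhere
\]
\end{proof}

We define the graph $\Gamma$ by declaring $i \sim k$ when $\gamma_{ik} = 1$.  In this case $ab\xi = ba\xi$, since both are unit vectors.  By Lemma \ref{lem:restart},
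\begin{equation} \label{eq:commute}
abv = bav \quad \text{if } i \sim k, \ u \text{ and } w \text{ are new, and } v \text{ is old and fixed by } e_i, e_k.
\end{equation}

\begin{lemma} \label{lem:system}
The graph $\Gamma$ and the sets \eqref{eq:switches} form a minimal switching system $\Sigma$.
\end{lemma}

\begin{proof}
Minimality follows from \eqref{eq:switches} and Corollary \ref{cor:pattern}.  To check \eqref{eq:compatible}, let $i \sim k$.  We already know that $k \notin \Off(i)$.  If $l \in \Off(k)$, then $e_l ba\xi = 0$.  So $e_l ab\xi = 0$, which shows that $l \notin \On(i)$.

It remains to show that $k \notin \On(i)$.  Suppose otherwise, and choose a unit vector $v = v_s$ with $e_iv = v$ and $e_kv = 0$.  Take independent new Bernoulli variables $u$, $u'$ in coordinate $i$ and a new Bernoulli variable $w$ in coordinate $k$.  Write $a' = \lambda_i(u')$.  Then $av$ and $a'v$ are unit vectors fixed by $e_i$ and $e_k$.

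Because $uu'$ is independent of $u'$, we may regard $u'$ as old and $uu'$ as new.  Applying \eqref{eq:commute} to $a'v$ gives
\[
aa'ba'v = baa'a'v = bav.
\]
Hence $a'ba'v = abav$, and this vector has the same norm as $bav$, which is $1$.  Next regard $u$ and $w$ as old and $u'$ as new.  By \eqref{eq:T},
\[
1 = \ip{abav, a'ba'v} = \ip{abav, T_i(b) v}.
\]
On the other hand, $T_i(b) \in \Cs(1,e_i,b)$, while $e_iv = v$ and $bv = 0$.  So $T_i(b) v = cv$, where $c = \ip{v,abav}$.  Replacing $w$ by $-w$ shows that $c = 0$, which is a contradiction.
\end{proof}

\subsection{Identification of the Moments} \label{subsec:moments}

So far we have only tested the product on independent Bernoulli variables.  To pass to arbitrary variables, we work with the tuple $(\cL(H),\dots,\cL(H))$.  Let $P$ be the projection onto $\C\xi_0$, let $Q = 1 - P$ and $H^\circ = QH$, and write
\[
q_j = \lambda_j(Q), \qquad c_j(h) = \lambda_j(h\xi_0^*) \quad \text{for } h \in H,
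\]
where $h\xi_0^*$ is the rank-one operator $h' \mapsto \ip{\xi_0,h'}h$.  Thus $c_j(\xi_0) = e_j - q_j$.

\begin{lemma} \label{lem:bury}
Let $i \neq k$, and let $s$ be an admissible string with $i \in S(s)$.  Then $q_k v_{is} = 0$ in each of the following cases:
\begin{enumerate}[(1)]
	\item $q_k v_s = 0$;
	\item $q_k v_s = v_s$, $i \notin \Off(k)$, and $i \not\sim k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bC$ have $\Cs(1,Q) \cong \C^2$ in coordinate $k$ and $\C$ elsewhere.  In both cases, $v_s$ defines a character $\chi$ of $\cF_{\{i,k\}}(\bC) = \Cs(1,e_i,e_k,q_k)$.  Regarding all of $\cL(H)$ in coordinate $k$ as old, \eqref{eq:T} gives $\norm{q_k v_{is}}^2 = \chi(T_i(q_k))$.

(1) The state on $\Cs(1,Q)$ is multiplicative.  So it gives a tuple of morphisms $\alpha: \bC \to (\C,\dots,\C)$ with $\cF(\alpha)(q_k) = 0$.  The character $\chi$ is the composite of $\cF(\alpha)$ with the character that $v_s$ defines on $\cD$, because the two agree on the generators.  By Lemma \ref{lem:T}, we have $\cF(\alpha)(T_i(q_k)) = T_i(0) = 0$.

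(2) Now $\chi = \ip{\eta,\sigma(\cdot)\eta}$ for any unit vector $\eta \in H^\circ$, where $\sigma$ is as in Lemma \ref{lem:sigma}.  Since $\gamma_{ik} = 0$, the positive map $\Theta = \sigma \circ T_i \circ \lambda_k$ on $\cL(H)$ vanishes on all Bernoulli variables.  The two operators
\[
\eta\xi_0^* + \xi_0\eta^* \pm (Q - \eta\eta^*)
\]
are Bernoulli, so $\Theta(Q - \eta\eta^*) = 0$.  For orthogonal unit vectors $\eta, \eta' \in H^\circ$, we have $Q \leq (Q - \eta\eta^*) + (Q - \eta'\eta'^*)$.  Hence $\Theta(Q) = 0$.
\end{proof}

\begin{proposition} \label{prop:creation}
Let $s = j_m \dots j_1$ be a reduced admissible string, let $\eta_1, \dots, \eta_m \in H^\circ$, and set $v = c_{j_m}(\eta_m) \dots c_{j_1}(\eta_1)\xi$.
\begin{enumerate}[(1)]
	\item If $j_{t+1} \sim j_t$, then swapping $c_{j_{t+1}}(\eta_{t+1})$ and $c_{j_t}(\eta_t)$ does not change $v$.
	\item We have $e_kv = v$ for $k \in S(s)$ and $e_kv = 0$ for $k \notin S(s)$.
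	\item If $s$ does not begin with $k$, then $q_kv = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$.  The case $m = 0$ holds because $\phi(e_k) = 1$ and $\phi(q_k) = 0$.

For $m \geq 1$, we first reduce to the case $\eta_t = u_t\xi_0$.  Any orthonormal family in $H^\circ$ is the image of this one under a unitary fixing $\xi_0$.  Such a unitary induces a state-preserving automorphism of the product that fixes each $e_k$ and $q_k$.  So the special case implies the claims for all orthonormal families.  For arbitrary $\eta_t$, take $L$ large, and choose $\zeta_t \in H^\circ$ orthogonal to all the $\eta_r$ such that
\[
\ip{\zeta_r,\zeta_t} = L\delta_{rt} - \ip{\eta_r,\eta_t}.
\]
For each $|z| = 1$, the vectors $L^{-1/2}(\eta_t + z\zeta_t)$ are orthonormal.  The three claims are multilinear identities in the vectors, so averaging over $z$ proves them for $(\eta_t)$.

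Assume then that $\eta_t = u_t\xi_0$.  By (2) and (3) for shorter strings, the operator $c_{j_t}(\eta_t) = \lambda_{j_t}(u_tP)$ is applied to a vector fixed by $\lambda_{j_t}(P) = e_{j_t} - q_{j_t}$.  Hence it acts there as $\lambda_{j_t}(u_t)$, and $v = v_s$.  Claim (2) is now Corollary \ref{cor:pattern}.

For (1), only the case $t = m-1$ is not covered by induction.  Write $s = iks''$ with $i \sim k$.  Both $i$ and $k$ belong to $S(s'')$.  By the reasoning above, the two vectors to be compared are $\lambda_i(u_m)\lambda_k(u_{m-1})v_{s''}$ and $\lambda_k(u_{m-1})\lambda_i(u_m)v_{s''}$.  They are equal by \eqref{eq:commute}.

For (3), write $s = is'$, so that $k \neq i$.  If $s'$ does not begin with $k$, then $q_kv_{s'} = 0$ and Lemma \ref{lem:bury} (1) applies.  If $s'$ begins with $k$, then $i \not\sim k$ by (W1), and $q_kv_{s'} = v_{s'}$ by (1) for $s'$.  Also, $S(s')$ is in the range of $\theta_k$ and contains $i$, so $i \notin \Off(k)$.  Thus Lemma \ref{lem:bury} (2) applies.
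\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Proposition \ref{prop:existence}.  For the converse, let $\Sigma$ be the system of Lemma \ref{lem:system}.  Finitely many elements of a probability space generate a separable subalgebra, which has a pointed representation on $(H,\xi_0)$.  By naturality, it therefore suffices to compare the moments of $\cF$ and $\cF_\Sigma$ on the tuple $(\cL(H),\dots,\cL(H))$.

In the model with $\cH_j = H$ and $R = [N]$, let $\cH_0$ be the algebraic span of the simple tensors indexed by admissible words.  It is invariant under each $\lambda_j(\cL(H))$.  By Proposition \ref{prop:creation} (1), there is a well-defined linear map $U$ from $\cH_0$ to the GNS space of $\cF$ with
\[
U(\eta_m \otimes \dots \otimes \eta_1) = c_{j_m}(\eta_m) \dots c_{j_1}(\eta_1)\xi.
\]
Since $c_j(\eta)^*\xi = 0$ for $\eta \in H^\circ$, we have $\ip{\xi,U\zeta} = \ip{\xi,\zeta}$ for $\zeta \in \cH_0$.

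Let $\zeta$ be a simple tensor indexed by an admissible word $w$ that does not begin with $j$.  If $j \notin S(w)$, then $\lambda_j(x)$ annihilates both $\zeta$ and $U\zeta$.  If $j \in S(w)$, then $c_j(\xi_0)U\zeta = U\zeta$ by Proposition \ref{prop:creation} (2) and (3).  So $U(h \otimes \zeta) = c_j(h)U\zeta$ for every $h \in H$, and
\[
\lambda_j(x)U(h \otimes \zeta) = c_j(xh)U\zeta = U(xh \otimes \zeta).
\]
The vectors in these two cases span $\cH_0$.  Thus $U$ intertwines each $\lambda_j(x)$, and the joint moments agree.  This completes the induction on $N$.

For uniqueness, note that $\Gamma$ and the sets \eqref{eq:switches} were defined from joint moments.  So it suffices to show that the procedure applied to $\cF_\Sigma$, for a minimal $\Sigma$, returns $\Sigma$.  In the model, induction on the length shows that $v_s$ vanishes unless $s$ is admissible, in which case it is a unit vector in $\cH_w^\circ$ for a word $w$ with $S(w) = S(s)$.  (If $w$ already begins with $j$, then $\lambda_j(u_{m+1})$ changes the first factor to another vector of $H^\circ$, and $\theta_j$ fixes $S(w)$.)  Hence \eqref{eq:switches} recovers $\Off(j)$, and by minimality it recovers $\On(j)$.  Finally, $\gamma_{ik} = 1$ exactly when $ik$ and $ki$ are the same word, that is, when $i \sim k$.
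\end{proof}

\begin{remark}
The only Markov maps used in this section were composites of morphisms and slice maps $\id \otimes \psi$.  So the converse part of Theorem \ref{thm:main} only needs the ability to integrate out auxiliary tensor independent variables in a consistent way.
\end{remark}

\section{Consequences of the Classification} \label{sec:consequences}

\subsection{The Binary and Unital Cases} \label{subsec:cases}

\begin{proof}[Proof of Corollary \ref{cor:five}]
For $N = 2$, axiom (H) follows from (F), since $\cF_{\{j\}}(\bA) = \C1 + \lambda_j(\cA_j)$.  In a minimal system, $2 \in \On(1)$ would require $2$ to be switched off by some string.  This would force $2 \in \Off(1)$, which is impossible.  So $\On(1)$ and likewise $\On(2)$ are empty.  The remaining possibilities are as follows.
\[
\begin{array}{cccll}
\Gamma & \Off(1) & \Off(2) & \text{admissible words} & \text{independence} \\ \hline
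1 \sim 2 & \varnothing & \varnothing & \emptyset,\ 1,\ 2,\ 12 = 21 & \text{tensor} \\
1 \not\sim 2 & \varnothing & \varnothing & \text{all alternating strings} & \text{free} \\
1 \not\sim 2 & \{2\} & \{1\} & \emptyset,\ 1,\ 2 & \text{Boolean} \\
1 \not\sim 2 & \varnothing & \{1\} & \emptyset,\ 1,\ 2,\ 21 & \text{monotone} \\
1 \not\sim 2 & \{2\} & \varnothing & \emptyset,\ 1,\ 2,\ 12 & \text{anti-monotone}
\end{array}
\]
The corresponding Hilbert spaces are the usual ones for the five products (see \cite[\S 3.2]{JL2020} for the last four).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
If each $\lambda_j$ is unital, then (C) is trivial.  Moreover, $\cF_I(\bA)$ is the image of $\cF(\bA')$, where $\bA'$ has $\cA_j$ for $j \in I$ and $\C$ elsewhere, so (H) follows from (F).  Since $e_k = 1$, all the sets $\Off(j)$ are empty, and then so are the sets $\On(j)$ by minimality.  Conversely, such a system gives a product with unital inclusions that satisfies (F).
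\end{proof}

\begin{remark}
The graph products are also the only independences in Theorem \ref{thm:main} that preserve traces.  Indeed, traciality gives $\tau_{jk}(1) = \phi(\lambda_j(u)e_k\lambda_j(u)) = \phi(e_ke_j) = 1$.
\end{remark}

\subsection{The Case of Trees}

We recall the setting of \cite[\S 3]{JL2020}, with scalar coefficients.  Let $\Tree'(N)$ be the collection of sets $\cT$ of alternating strings that contain $\emptyset$, $1$, \dots, $N$ and are closed under deleting the leftmost letter.  The \emph{$\cT$-free product} acts on $\bigoplus_{s \in \cT} \cH_s^\circ$.  The operator $\lambda_j(x)$ is $x \otimes \id$ on $\cH_s^\circ \oplus \cH_{js}^\circ$ when $js \in \cT$, and it is zero on the other summands.

For $s \in \cT$, let $\red(js)$ be $s$ if $s$ begins with $j$, and $js$ otherwise.  Define
\[
S_{\cT}(s) = \{j \in [N]: \red(js) \in \cT\}.
\]
Then $e_j$ is the projection onto the sum of the $\cH_s^\circ$ with $j \in S_{\cT}(s)$.

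\begin{theorem} \label{thm:trees}
For $\cT \in \Tree'(N)$, the following are equivalent:
\begin{enumerate}[(1)]
	\item $\cT$-free independence is defined by some product satisfying \emph{(F)}.
	\item For $s \in \cT$ and $j \in S_{\cT}(s)$, the set $S_{\cT}(\red(js))$ depends only on $j$ and $S_{\cT}(s)$.
\end{enumerate}
For each $N$, only finitely many trees satisfy these conditions.  The product in \emph{(1)} can be chosen to satisfy \emph{(H)} as well if and only if $\cT$ is the set of admissible words of a switching system whose graph has no edges.
\end{theorem}

\begin{proof}
Assume (1), and let $s \in \cT$ and $j \in S_{\cT}(s)$.  In the $\cT$-free product, the vectors $v_s$ and $v_{js}$ of \eqref{eq:test} are unit vectors in $\cH_s^\circ$ and $\cH_{\red(js)}^\circ$.  So they are joint eigenvectors of the $e_k$, with eigenvalues given by $S_{\cT}(s)$ and $S_{\cT}(\red(js))$.  These are statements about moments, so they hold for the product in (1).  By \eqref{eq:T}, we have $\norm{e_kv_{js}}^2 = \ip{v_s,T_j(e_k)v_s}$.  Here $T_j(e_k)$ lies in $\cD$, and the character of $\cD$ given by $v_s$ is determined by $S_{\cT}(s)$.  This proves (2).

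Assume (2).  Define a product as in Construction \ref{const:product}, taking as models the $\cT$-free products of all pointed representations.  Steps 2 and 3 of Lemma \ref{lem:compression}, with $I = J = [N]$, and the proof of (F) in Proposition \ref{prop:existence} apply unchanged.  So we only need Step 1.

Let $y$ be a polynomial in the elements of $\lambda_i(\cA_i)$ for $i \neq j$ and the $e_k$.  Let $s \in \cT$ begin with $j$.  The sum of the spaces $\cH_{s's}^\circ$, where $s's \in \cT$ and $s'$ contains no $j$, is invariant under $\pi(y)$, which acts only on the factors indexed by $s'$.  By (2), these strings $s'$ and the sets $S_{\cT}(s's)$ are determined by $S_{\cT}(s)$.  Therefore, $q_j\pi(y)q_j$ acts on $\cH_s^\circ$ as a scalar $f(S_{\cT}(s))$.  This scalar does not depend on the model, as one sees by passing to the cyclic subspaces.  By (2) again, there is a polynomial $y^\flat$ in the $e_k$ which acts on each $\cH_s^\circ$ as $f(S_{\cT}(\red(js)))$ if $j \in S_{\cT}(s)$, and as zero otherwise.  It takes the same value on $s$ and $js$ whenever $js \in \cT$, so it commutes with the range of $\lambda_j$.  Also $q_j\pi(y - y^\flat)q_j = 0$.  This proves (1).

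Under (2), the tree is determined by the $N$ partially defined maps $S_{\cT}(s) \mapsto S_{\cT}(\red(js))$ on the subsets of $[N]$, which gives finiteness.  Finally, (C) depends only on the joint moments, and it holds for every $\cT$-free product by the argument in Proposition \ref{prop:existence}.  So if (H) holds, then Theorem \ref{thm:main} applies.  The graph has no edges because $\gamma_{ik} = 0$, and $\cT$ is the set of admissible words by Corollary \ref{cor:pattern}.  The converse is Proposition \ref{prop:existence}.
\end{proof}

\begin{example}
For $\cT = \{\emptyset,1,2,12,21\}$, we have $S_{\cT}(\emptyset) = S_{\cT}(2) = \{1,2\}$, but $S_{\cT}(1) = \{1,2\}$ and $S_{\cT}(12) = \{1\}$.  So this $\cT$-free product is not functorial for Markov maps in any $\Cs$-completion.
\end{example}

\section{Concluding Remarks} \label{sec:conclusion}

\subsection{The Role of the Axioms}

Axiom (H) cannot be omitted from Theorem \ref{thm:main}.  The tree
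\[
\cT = \{\emptyset,\ 1,\ 2,\ 3,\ 13,\ 23,\ 32,\ 323\}
\]
satisfies Theorem \ref{thm:trees} (2), so it gives a product satisfying (F) and (C).  But the letter $3$ switches off $2$ only when $1$ is already off, and no switching system behaves this way.

Axiom (C) cannot be omitted either, even for $N = 2$, as Bo\.zejko's $r$-free product \cite{Bozejko2001} shows.  Fix $0 < r < 1$.  Equip $\cA_j \oplus \C$ with the two states $\phi_j \oplus 0$ and $\psi_j = r\phi_j \oplus (1-r)$.  Let $\cF(\bA)$ be the full unital free product of these algebras, with $\lambda_j(a) = a \oplus 0$.  Give it the conditionally free state $\phi$ of \cite{BLS1996}, which extends the states $\phi_j \oplus 0$ and is multiplicative on alternating products of $\psi_j$-centered elements.  By Boca's theorem \cite{Boca1991}, applying $\Phi_j \oplus \id$ to each letter of such products defines a unital completely positive map.  These maps preserve $\phi$ and respect composition, so (F) holds.  However, $\phi(\lambda_1(u)\lambda_2(1)\lambda_1(u)) = r$ for a Bernoulli variable $u$, whereas this moment is $0$ or $1$ for a switching system.

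\subsection{Further Questions}

The last example can be viewed as a switch that is set at random.  It would be interesting to classify the products that satisfy only (F) and (H), perhaps under the assumption that the projections $\lambda_j(1)$ commute.  We have also not treated the operator-valued setting of \cite{JL2020}, or products of spaces with several states.  Finally, one can ask for cumulants, limit theorems, and random matrix models for general switching systems, extending those of \cite{JL2020,JOW2024,GJ2026}.

\begin{thebibliography}{99}

\bibitem{AMV2025} O.~Arizmendi, S.~R.~Mendoza, and J.~Vazquez-Becerra, \emph{BMT independence}, J. Funct. Anal. \textbf{288} (2025).

\bibitem{Atkinson2019} S.~Atkinson, \emph{Graph products of completely positive maps}, J. Operator Theory \textbf{81} (2019), arXiv:1706.07389.

\bibitem{BGS2002} A.~Ben Ghorbal and M.~Sch\"urmann, \emph{Non-commutative notions of stochastic independence}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002), 531--561.

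\bibitem{BB2005} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BD2001} E.~Blanchard and K.~Dykema, \emph{Embeddings of reduced free products of operator algebras}, Pacific J. Math. \textbf{199} (2001), 1--19.

\bibitem{Boca1991} F.~Boca, \emph{Free products of completely positive maps and spectral sets}, J. Funct. Anal. \textbf{97} (1991), 251--263.

\bibitem{Bozejko2001} M.~Bo\.zejko, \emph{Deformed free probability of Voiculescu}, RIMS K\^oky\^uroku \textbf{1227} (2001).

\bibitem{BLS1996} M.~Bo\.zejko, M.~Leinert, and R.~Speicher, \emph{Convolution and limit theorems for conditionally free random variables}, Pacific J. Math. \textbf{175} (1996), 357--388.

\bibitem{CF2017} M.~Caspers and P.~Fima, \emph{Graph products of operator algebras}, J. Noncommut. Geom. \textbf{11} (2017), 367--411.  Section numbers refer to arXiv:1411.2799.

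\bibitem{GJ2026} N.~Gilliers and D.~Jekel, \emph{Bigraph independence: a mixture of the five natural independences}, arXiv:2601.15215 (2026).

\bibitem{JL2020} D.~Jekel and W.~Liu, \emph{An operad of non-commutative independences defined by trees}, Dissertationes Math. \textbf{553} (2020), arXiv:1901.09158.

\bibitem{JOW2024} D.~Jekel, L.~Oussi, and J.~Wysocza\'nski, \emph{General limit theorems for mixtures of free, monotone, and Boolean independence}, arXiv:2407.02276 (2024).

\bibitem{KW2013} A.~Kula and J.~Wysocza\'nski, \emph{An example of a Boolean-free type central limit theorem}, Probab. Math. Statist. \textbf{33} (2013), 341--352.

\bibitem{vLM1996} H.~van Leeuwen and H.~Maassen, \emph{An obstruction for $q$-deformation of the convolution product}, J. Phys. A \textbf{29} (1996), 4741--4748.

\bibitem{Mlotkowski2004} W.~M{\l}otkowski, \emph{$\Lambda$-free probability}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{7} (2004), 27--41.

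\bibitem{Muraki2003} N.~Muraki, \emph{The five independences as natural products}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{6} (2003), 337--371.

\bibitem{Muraki2013} N.~Muraki, \emph{A simple proof of the classification theorem for positive natural products}, Probab. Math. Statist. \textbf{33} (2013), 315--326.

\bibitem{Paulsen2002} V.~Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem{Speicher1997} R.~Speicher, \emph{On universal products}, in Free Probability Theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 257--266.

\bibitem{SW2016} R.~Speicher and J.~Wysocza\'nski, \emph{Mixtures of classical and free independence}, Arch. Math. \textbf{107} (2016), 445--453.

\bibitem{Wysoczanski2010} J.~Wysocza\'nski, \emph{bm-independence and bm-central limit theorems associated with symmetric cones}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{13} (2010), 461--488.

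\end{thebibliography}

\end{document}
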